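\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\RG}{\mathcal{R}_{\mathrm{G}}}
\newcommand{\RTS}{\mathcal{R}_{\textrm{G-TS}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Capacity of the $K$-User Cyclic Gaussian Interference
Channel to Within $(\log \eu)/\eu$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the worst-case gap between the capacity region
of the $K$-user cyclic Gaussian interference channel and the
Han-Kobayashi region with circularly symmetric Gaussian inputs and no
time-sharing. Zhou and Yu bounded this gap by two bits in the weak
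interference regime and left the mixed regime open. It is shown that
the gap is at most $(\log_2 \eu)/\eu \approx 0.531$ bits for every
$K \ge 2$ and all channel parameters, and that this constant is the
best possible for every $K$. For $K=2$, the result improves the
one-bit theorem of Etkin, Tse and Wang. The converse rests on a new
entropy inequality, by which a white Gaussian input loses at most
$(\log_2 \eu)/(2\eu)$ bits per real dimension on any additive noise
channel with finite noise power. This is the sharp form of the half-bit
bound of Zamir and Erez. Further, the symmetric capacity in the weak
interference regime is found up to a term that vanishes at high
signal-to-noise ratio.
\end{abstract}

\section{Introduction}

In an interference channel, several transmitter-receiver pairs
communicate at the same time and disturb one another. The capacity
region of the Gaussian model is unknown even for two users, so much of
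what is understood about it takes the form of approximations that hold
uniformly over the channel parameters.

The standard coding scheme is the common-private splitting of Han and
Kobayashi \cite{HK}, whose rate region was simplified by Chong et al.\
\cite{CMG}. Etkin, Tse and Wang (ETW) \cite{ETW} proved that Gaussian
inputs without time-sharing come within one bit of the capacity region
of the complex two-user channel. Telatar and Tse \cite{TT} extended
this result to a wider class of channels by writing the inner and the
outer bounds in the same form. Tighter two-user outer bounds have since
been found \cite{SKC,MK,AV,EO,Nam,PW}. They give the sum capacity under
noisy interference, the corner points, and close estimates of the
symmetric capacity. To the best of our knowledge, however, no gap below
one bit has been proved for the entire region and all channel
parameters.

For more than two users, Zhou and Yu studied the cyclic channel, in
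which each transmitter disturbs one neighboring receiver on a ring. In
the weak interference regime, they obtained a gap of one bit for the
symmetric rate of the symmetric channel \cite{ZYsym}, and a gap of two
bits for the entire region of the general channel, reduced to
$1\frac12$ bits when $K=3$ \cite{ZY}. They also gave the capacity
region in the strong interference regime. The existence of a constant
gap in the mixed regime was left open in \cite{ZY}.

The main contributions of this paper concern the constant
\begin{equation}
\Delta = \frac{\log \eu}{\eu} = 0.5307\ldots \textrm{ bits}.
\end{equation}
It is first shown that the Han-Kobayashi scheme with Gaussian inputs
and no time-sharing is within $\Delta$ bits of the capacity region, for
every $K \ge 2$ and in all interference regimes. It is then shown that
$\Delta$ cannot be lowered for this scheme, whatever the value of $K$.
The power split used here depends on the target rates. If each user may
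choose only between the ETW split and purely private transmission, the
gap is still at most one bit. An example with $K=3$ shows that
time-sharing does not reduce the gap to zero.

The key step is the solution of a single-user problem. Zamir and Erez
\cite{ZE} proved that a white Gaussian input loses at most half a bit
per real dimension on any power-constrained additive noise channel.
They also showed that the worst loss over colored Gaussian noises is
only $\Delta/2$. This paper proves that $\Delta/2$ is a valid bound for
non-Gaussian noise as well. The proof combines a martingale coupling
with log-concave weights, used by Hua, Song and Tudose \cite{HST} in
their solution of Talagrand's convexity problem, with a heat flow
argument in the spirit of Nakamura and Tsuji \cite{NT1,NT2}. The link to
the interference channel is Costa's concavity of entropy power
\cite{Costa}. A tangent line to the entropy power of an arbitrary
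codebook specifies a common rate and a private power, and the Gaussian
superposition code with these parameters is nearly as good as that
codebook.

For the symmetric channel, the new outer bound refines the generalized
degrees of freedom of \cite{ETW,ZY} by identifying the constant term of
the symmetric capacity at high signal-to-noise ratio.

\section{Channel Model}

Let $K \ge 2$, and read all user indices modulo $K$. After scaling the
inputs and the outputs, the channel is
\begin{equation}
Y_i = h_{i,i}X_i + h_{i+1,i}X_{i+1} + Z_i, \qquad i=1,\ldots,K,
\end{equation}
where the complex inputs have average power at most one, and the noises
$Z_i \sim \mathcal{CN}(0,1)$ are independent across users and time. Put
\begin{equation}
\SNR_i = |h_{i,i}|^2, \qquad \INR_i = |h_{i,i-1}|^2 .
\end{equation}
The interference is \emph{weak} if $\INR_i \le \SNR_i$ for all $i$,
\emph{strong} if $\INR_i \ge \SNR_i$ for all $i$, and \emph{mixed}
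otherwise. The case $K=2$ is the general two-user Gaussian interference
channel.

Let $\mathcal{C}$ be the capacity region, and write $x^+=\max\{x,0\}$.
An achievable region is \emph{within $b$ bits} of $\mathcal{C}$ if it
contains $((R_1-b)^+,\ldots,(R_K-b)^+)$ for every
$(R_1,\ldots,R_K)\in\mathcal{C}$. Logarithms are to base two, $\ln$ is
the natural logarithm, and $\eu$ is its base.

\section{Within $(\log \eu)/\eu$ Bits of the Capacity Region in All
Interference Regimes}

The approach of \cite{ZY} is to eliminate the common rates and to
compare the resulting constraints one by one with outer bounds. This
section keeps the common rates, and derives an outer bound that
contains variables playing the same role. Both bounds then have four
constraints per receiver, and the regimes need not be distinguished.

\subsection{Achievable Rate Region}

The starting point is the Han-Kobayashi region in the form given in
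\cite{CMG} and \cite[Appendix A]{ZY}. Fix a distribution
$p(q)\prod_i p(w_i,x_i|q)$ that meets the power constraints. The rates
$R_i=S_i+T_i$ are achievable if $S_i,T_i\ge0$ and, for all $i$,
\begin{equation}\label{hk}
\begin{aligned}
S_i &\le a_i = I(Y_i;X_i|W_i,W_{i+1},Q),\\
S_i+T_i &\le d_i = I(Y_i;X_i|W_{i+1},Q),\\
S_i+T_{i+1} &\le e_i = I(Y_i;X_i,W_{i+1}|W_i,Q),\\
S_i+T_i+T_{i+1} &\le g_i = I(Y_i;X_i,W_{i+1}|Q).
\end{aligned}
\end{equation}
\emph{Gaussian inputs} will mean that $X_i=W_i+U_i$, with independent
$W_i\sim\mathcal{CN}(0,P_i-p_i)$ and $U_i\sim\mathcal{CN}(0,p_i)$.
For constant $Q$, and with $N_i=1+\INR_{i+1}p_{i+1}$, this gives
\begin{equation}\label{adeg}
\begin{aligned}
a_i&=\log\frac{N_i+\SNR_i p_i}{N_i}, &\qquad
e_i&=\log\frac{1+\SNR_i p_i+\INR_{i+1}P_{i+1}}{N_i},\\
d_i&=\log\frac{N_i+\SNR_i P_i}{N_i}, &
g_i&=\log\frac{1+\SNR_i P_i+\INR_{i+1}P_{i+1}}{N_i}.
\end{aligned}
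\end{equation}
Let $\RG$ be the union of the resulting regions over
$0\le p_i\le P_i\le1$. Let $\RTS$ be the larger region with
time-sharing, in which $(p_i,P_i)$ depends on $Q$, $\E P_i\le1$, and
the quantities (\ref{adeg}) are averaged over $Q$. Unless stated
otherwise, $Q$ is constant and $P_i=1$ for all $i$.

The first theorem removes the requirement that $T_i\le R_i$.

\begin{theo}\label{inner_theo}
Let $p_i\in[0,1]$, $T_i\ge0$ and $R_i\in\mathbb{R}$ satisfy
\begin{equation}\label{inner}
R_i\le\min\{a_i+T_i,\; d_i,\; e_i+T_i-T_{i+1},\; g_i-T_{i+1}\},
\qquad i=1,\ldots,K.
\end{equation}
Then $(R_1^+,\ldots,R_K^+)\in\RG$. Moreover, this tuple is achieved
with the private power of each user $i$ equal to either $p_i$ or $1$.
\end{theo}

\begin{IEEEproof}
As in the two-user argument of \cite{CMG}, a user whose common rate is
too high is made fully private. See Appendix~\ref{app_inner}.
\end{IEEEproof}

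\subsection{Capacity Region Outer Bound}

The outer bound depends on the following inequality. The differential
entropy of a vector without a density is taken to be $-\infty$.

\begin{theo}\label{entropy_theo}
Let $X$, $V$ and $Z$ be independent random vectors in $\mathbb{R}^m$
with finite second moments, where $Z\sim\mathcal{N}(0,\sigma^2I)$ and
$\sigma>0$. Then
\begin{equation}\label{entropy}
h(X+V)\le h(X+Z)+\frac{\Delta}{2}\cdot\frac{\E\|V\|^2}{\sigma^2}.
\end{equation}
\end{theo}

\begin{IEEEproof}
See Appendix~\ref{app_entropy}.
\end{IEEEproof}

Equality holds when $X=0$ and $V\sim\mathcal{N}(0,\eu\sigma^2I)$. To
compare with \cite{ZE}, regard $X$ as a noise of finite entropy and $V$
as an input with $\E\|V\|^2\le m\sigma^2$. Then (\ref{entropy}) gives
$I(V;X+V)-I(Z;X+Z)\le m\Delta/2$, whereas the bound of \cite{ZE} is
$m/2$.

\begin{theo}\label{outer_theo}
For all channel parameters and every $(R_1,\ldots,R_K)\in\mathcal{C}$,
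there exist $p_i\in[0,1]$ and $t_i\ge0$ such that, for all $i$,
\begin{align}
R_i&\le \bar a_i+t_i, \label{outer_a}\\
R_i&\le d_i+\Delta, \label{outer_d}\\
R_i&\le e_i+t_i-t_{i+1}+\Delta, \label{outer_e}\\
R_i&\le g_i-t_{i+1}, \label{outer_g}
\end{align}
where $d_i,e_i,g_i$ are given by (\ref{adeg}) with $P_1=\cdots=P_K=1$,
and
\begin{equation}
\bar a_i=\log\frac{1+\left(\sqrt{\SNR_ip_i}
+\sqrt{\INR_{i+1}p_{i+1}}\right)^2}{N_i}.
\end{equation}
\end{theo}

\begin{IEEEproof}
See Appendix~\ref{app_outer}.
\end{IEEEproof}

\subsection{Capacity Region to Within $(\log \eu)/\eu$ Bits}

\begin{theo}\label{main_theo}
For every $K\ge2$ and all channel parameters, $\RG$ is within
$\Delta=(\log\eu)/\eu$ bits of the capacity region of the $K$-user
cyclic Gaussian interference channel.
\end{theo}

\begin{IEEEproof}
Given a tuple in $\mathcal{C}$, take $p_i$ and $t_i$ from
Theorem~\ref{outer_theo}, and set $T_i=t_i+\Delta$. Since
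$(\sqrt x+\sqrt y)^2\le2(x+y)$, we have $\bar a_i\le a_i+1$. Thus
(\ref{outer_a})--(\ref{outer_g}) give
\begin{align*}
R_i-\Delta&\le a_i+T_i+1-2\Delta, & R_i-\Delta&\le d_i,\\
R_i-\Delta&\le e_i+T_i-T_{i+1}, & R_i-\Delta&\le g_i-T_{i+1}.
\end{align*}
As $2\Delta>1$, the numbers $R_i-\Delta$ satisfy (\ref{inner}), and
Theorem~\ref{inner_theo} applies.
\end{IEEEproof}

For real-valued channels, the same proof applies with all rate
expressions halved. The gap is then $\Delta/2\approx0.265$ bits.

\subsection{Optimality of the Constant}

\begin{theo}\label{sharp_theo}
For every $K\ge2$ and every $b<\Delta$, there is a symmetric $K$-user
channel in the weak interference regime for which $\RG$ is not within
$b$ bits of the capacity region.
\end{theo}

\begin{IEEEproof}
Let $\INR_i=L$ and $\SNR_i=L^2$, where $L\to\infty$. For any
$0\le p_i\le P_i\le1$, the inequality $1+L+L^2p_i\le(1+L)(1+Lp_i)$
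shows that
\[
e_i\le\log(1+L)+\log(1+Lp_i)-\log(1+Lp_{i+1}).
\]
Summing the third constraint of (\ref{hk}) around the ring, we find
that every tuple in $\RG$ satisfies
\begin{equation}\label{no_ts}
\frac1K\sum_{i=1}^K R_i\le\log(1+L).
\end{equation}

A higher rate is achievable with bursts of duty cycle $\theta=1/\eu$,
which imitate the worst colored noise of \cite{ZE}. Let all users
simultaneously take
\[
(P_i,p_i)=
\begin{cases}
\left(\eu(1-L^{-1/2}),\,L^{-3/2}\right) & \textrm{with probability }\theta,\\
\left(L^{-1/2},\,L^{-1/2}\right) & \textrm{with probability }1-\theta.
\end{cases}
\]
The average power is at most one. In the first state, up to $o(1)$
terms, $a_i=\frac12\log L$, $e_i=\log(\eu L)$ and
$d_i=g_i=\log(\eu L^2)$. In the second state, all four quantities are
$\log L+o(1)$. Up to $o(1)$ terms, their averages are therefore
\[
a_i=\left(1-\tfrac{\theta}{2}\right)\log L,\qquad
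e_i=\log L+\Delta,\qquad
d_i=g_i=(1+\theta)\log L+\Delta .
\]
For large $L$, the choice $T_i=\frac{3\theta}{4}\log L$ and
$S_i=e_i-T_i$ satisfies (\ref{hk}). Hence all users can achieve
\begin{equation}\label{with_ts}
R_i=\log L+\Delta+o(1).
\end{equation}
Comparing (\ref{with_ts}) with (\ref{no_ts}) proves the theorem.
\end{IEEEproof}

Since this example gains by time-sharing, one may ask whether $\RTS$ is
always the capacity region. It is not. The proof uses asymmetric
complex signaling, an idea due to Cadambe, Jafar and Wang \cite{CJW}.

\begin{theo}\label{ts_theo}
For $K=3$ and every $b<\frac16\log\frac{32}{27}=0.0408\ldots$, there is
a channel in the weak interference regime for which $\RTS$ is not
within $b$ bits of the capacity region.
\end{theo}

\begin{IEEEproof}
Let $h_{i,i}=\sqrt s$, and let each $h_{i+1,i}$ be purely imaginary
with $|h_{i+1,i}|^2=s/2$. With real inputs, the real part of $Y_i$ is
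free of interference, so every user achieves $\frac12\log(1+2s)$.

In $\RTS$, the first and the last constraints of (\ref{hk}) give
$2\sum_iR_i\le\sum_i(a_i+g_i)$. With $x_i=sp_i/2$, the right side is
the average over $Q$ of
\[
\sum_{i=1}^3\log\left(1+sP_i+\frac{sP_{i+1}}2\right)
+\log\prod_{i=1}^3\frac{1+2x_i+x_{i+1}}{(1+x_i)^2}.
\]
The product is at most $2$, because the polynomial
\[
\prod_{i=1}^3(1+2x_i+x_{i+1})
=1+9x_1x_2x_3+\sum_{i=1}^3\left(3x_i+2x_i^2+7x_ix_{i+1}
+4x_i^2x_{i+1}+2x_ix_{i+1}^2\right)
\]
is dominated coefficient by coefficient by $2\prod_i(1+x_i)^2$.
Jensen's inequality now gives
$\frac13\sum_iR_i\le\frac12\log(1+\frac{3s}2)+\frac16$. As $s\to\infty$,
the difference between $\frac12\log(1+2s)$ and this bound tends to
$\frac16\log\frac{32}{27}$.
\end{IEEEproof}

\subsection{ETW Power Splitting to Within One Bit}

The three-user result of \cite{ZY} uses the ETW split together with its
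variants in which a user sends private information only. With
Theorem~\ref{inner_theo}, such strategies give one bit for all $K$ and
in all regimes.

\begin{theo}\label{etw_theo}
For every $K\ge2$ and all channel parameters, the part of $\RG$
obtained with $p_i\in\{\min\{1,1/\INR_i\},\,1\}$ for all $i$ is within
one bit of the capacity region.
\end{theo}

\begin{IEEEproof}
See Appendix~\ref{app_etw}.
\end{IEEEproof}

\section{Symmetric Channel and High-SNR Capacity}

Suppose that $\SNR_i=\SNR$ and $\INR_i=\INR=\SNR^{\alpha}$ for all $i$.
Let $C_{sym}$ be the largest $R$ such that
$(R,\ldots,R)\in\mathcal{C}$. For $\alpha\ge1$, it is known exactly
\cite{ZY}. For $0<\alpha<1$, the preceding bounds determine it up to a
vanishing term.

\begin{corol}
For fixed $K\ge2$ and $0<\alpha<1$, as $\SNR\to\infty$,
\begin{equation}
C_{sym}=o(1)+
\begin{cases}
(1-\alpha)\log\SNR, & 0<\alpha<\frac12,\\
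\frac12\log\SNR+\Delta, & \alpha=\frac12,\\
\alpha\log\SNR, & \frac12<\alpha<\frac23,\\
\left(1-\frac\alpha2\right)\log\SNR-1, & \frac23\le\alpha<1.
\end{cases}
\end{equation}
\end{corol}

\begin{IEEEproof}
The second case follows from (\ref{no_ts}), (\ref{with_ts}) and
Theorem~\ref{main_theo}.

For achievability in the other cases, apply Theorem~\ref{inner_theo}
with $p_i=p$ and $T_i=(g_i-a_i)/2$. This yields the symmetric rate
$\min\{d_i,e_i,(a_i+g_i)/2\}$. The stated values result from $p=1$ in
the first case, $p=\SNR^{-\alpha-\eta}$ with $0<\eta<2-3\alpha$ in the
third, and $p=1/\INR$ in the fourth.

The converse in the first and the third cases is the bound
$C_{sym}\le\log(1+\INR+\frac{\SNR}{1+\INR})$ of \cite[Theorem 2]{ZY}.
In the fourth case, put $A=\SNR/\INR$, $\epsilon=A^{-1/2}$ and
$x_i=\INR\,p_i$. Since $2\sqrt{x_ix_{i+1}}\le x_i+x_{i+1}$,
\[
1+\left(\sqrt{Ax_i}+\sqrt{x_{i+1}}\right)^2
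\le A(1+\epsilon)\left(x_i+\epsilon(1+x_{i+1})\right).
\]
Adding (\ref{outer_a}) and (\ref{outer_g}) over all $i$ then gives
\[
2KC_{sym}\le K\log\big(A(1+\epsilon)(1+\SNR+\INR)\big)
+\log\frac{\prod_i\left(x_i+\epsilon(1+x_{i+1})\right)}{\prod_i(1+x_i)^2}.
\]
Expand the last numerator into $2^K$ terms. The term $\prod_ix_i$ is at
most $4^{-K}$ times the denominator, and each term with $k\ge1$ factors
of $\epsilon$ is at most $\epsilon^k$ times the denominator. The
fraction is thus at most $4^{-K}+(1+\epsilon)^K-1$. As $\epsilon\to0$,
it follows that $2C_{sym}\le\log(A\cdot\SNR)-2+o(1)$.
\end{IEEEproof}

The first and the third cases need only the earlier outer bounds, and
for $K=2$ they are due to \cite{ETW}. Refined two-user bounds related
to the fourth case can be found in \cite{EO,Nam}.

\section{Conclusion}

This paper shows that the worst-case gap of the Han-Kobayashi scheme
with circularly symmetric Gaussian inputs and no time-sharing is
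exactly $(\log\eu)/\eu$ bits on the cyclic Gaussian interference
channel, for every number of users. The upper bound covers the mixed
interference regime and the classic two-user channel.

The exact capacity region remains open, as does the best constant for
richer schemes. When time-sharing is allowed,
Theorems~\ref{main_theo} and~\ref{ts_theo} only place the worst-case
gap over all $K$ between $0.040$ and $0.531$ bits. Neither lower bound
in this paper applies to Gaussian inputs that are not circularly
symmetric.

\appendix

\subsection{Proof of Theorem~\ref{inner_theo}}\label{app_inner}

Define
\[
c_i=\log\frac{1+\INR_i}{1+\INR_ip_i}.
\]
The first step is to arrange that $T_i\le c_i$ for all $i$. Suppose
that $T_j>c_j$, and replace $(p_j,T_j)$ by $(1,0)$. Only the
constraints (\ref{inner}) of receivers $j$ and $j-1$ are affected.
\begin{itemize}
\item At receiver $j$, the values $d_j$ and $g_j$ are unchanged, and
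the new $a_j$ and $e_j$ equal $d_j$ and $g_j$, respectively. The new
constraint is $R_j\le\min\{d_j,g_j-T_{j+1}\}$, which holds.
\item At receiver $j-1$, the new $a_{j-1}$ and $e_{j-1}$ both equal the
old $e_{j-1}-c_j$, and the new $d_{j-1}$ and $g_{j-1}$ both equal the
old $g_{j-1}-c_j$. In terms of the old values, the new constraint is
$R_{j-1}\le\min\{e_{j-1}+T_{j-1}-c_j,\,g_{j-1}-c_j\}$, which holds
because $c_j<T_j$.
\end{itemize}
After the replacement, $T_j=c_j=0$, and the other pairs $(T_i,c_i)$ are
as before. So after at most $K$ replacements, (\ref{inner}) holds
together with
\begin{equation}\label{small_T}
T_{i+1}\le c_{i+1}\le e_i\le g_i,\qquad i=1,\ldots,K.
\end{equation}

Next, set $T_i'=\min\{T_i,R_i^+\}$ and $S_i=R_i^+-T_i'$. We check
(\ref{hk}) for these nonnegative rates, using $T_{i+1}'\le T_{i+1}$. If
$S_i>0$, then $S_i=R_i-T_i$, and the first and the third constraints
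follow from (\ref{inner}). If $S_i=0$, they follow from $a_i\ge0$ and
(\ref{small_T}). If $R_i>0$, then $S_i+T_i'=R_i$, and the second and
the fourth constraints follow from (\ref{inner}). If $R_i\le0$, they
follow from $d_i\ge0$ and (\ref{small_T}). This completes the proof.

\subsection{Proof of Theorem~\ref{entropy_theo}}\label{app_entropy}

In this appendix, entropies are in nats. By scaling, take $\sigma=1$.
Centering $V$ preserves $h(X+V)$ and does not increase $\E\|V\|^2$, so
assume that $\E V=0$. The claim is
\begin{equation}\label{entropy_nats}
h(X+V)\le h(X+Z)+\frac{\E\|V\|^2}{2\eu}.
\end{equation}
The plan is to fit a log-concave soft decoder to the channel from $X$
to $X+V$, and then to use a smoothed version of it on the channel from
$X$ to $X+Z$.

The first lemma is a version of the coupling in \cite[Section 3]{HST},
where related constructions from mathematical finance are also
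discussed. Its proof is included for completeness.

\begin{lemma}\label{softmax}
Let $X$ take the distinct values $x_1,\ldots,x_M$ with probabilities
$\mu_j>0$. Let $V$ be independent of $X$, with mean zero and an
everywhere positive density, and put $Y=X+V$. Then there are affine
functions $\ell_1,\ldots,\ell_M$ on $\mathbb{R}^m$ such that
$\phi_j=\eu^{\ell_j}/\sum_k\eu^{\ell_k}$ satisfies
\begin{equation}\label{moments}
\E\,\phi_j(Y)=\mu_j,\qquad \E[Y\phi_j(Y)]=\mu_jx_j,\qquad j=1,\ldots,M.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix $\ell_1=0$, and minimize
\[
\Lambda=\E\ln\sum_k\eu^{\ell_k(Y)}-\sum_j\mu_j\ell_j(x_j)
\]
over the coefficients of $\ell_2,\ldots,\ell_M$. Since $\E V=0$,
\[
\Lambda\ge\sum_j\mu_j\,
\E\left[\max_k\ell_k(x_j+V)-\ell_j(x_j+V)\right].
\]
The right side is nonnegative, continuous and positively homogeneous of
degree one in the coefficients. As $V$ has a positive density, it
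vanishes only if all the $\ell_j$ coincide, that is, only at the
origin. Hence $\Lambda$ tends to infinity with the coefficients and
attains its minimum. Since $\E\|Y\|<\infty$, we may differentiate under
the expectation. Setting the gradient to zero gives (\ref{moments}) for
$j\ge2$, and the case $j=1$ follows from $\sum_j\phi_j=1$.
\end{IEEEproof}

The second lemma measures the effect of smoothing, and it is the source
of the number $\eu$. The use of the Poincar\'e inequality and Hessian
bounds along a heat flow has precedents in \cite{NT1,NT2}.

\begin{lemma}\label{flow}
Let $\psi:\mathbb{R}^m\to\mathbb{R}$ be concave and Lipschitz, and for
$b>0$ let $u_b(z)=\ln\E\,\eu^{\psi(z+\sqrt bZ)}$. If $W$ has mean zero,
a finite second moment and finite entropy, then
\begin{equation}\label{flow_ineq}
\E\,u_1(Z)\ge\E\,\psi(W)+h(W)-h(Z)-\frac{\E\|W\|^2}{2\eu}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
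The function $u_b(z)$ is smooth in $(b,z)$, and it is Lipschitz in $z$
with the same constant as $\psi$. Let $H_b=-\nabla^2u_b$ be its negated
Hessian. The heat equation for $\eu^{u_b}$ reads
\begin{equation}\label{heat}
\partial_bu_b=\tfrac12\left(\|\nabla u_b\|^2-\tr H_b\right).
\end{equation}
Convolution preserves log-concavity \cite{Prekopa}, so $H_b\succeq0$.
Also,
\begin{equation}\label{laplace}
u_b(z)+\frac{\|z\|^2}{2b}
=\ln\int\exp\left(\psi(w)+\frac{\langle z,w\rangle}{b}
-\frac{\|w\|^2}{2b}\right)dw-\frac m2\ln(2\pi b)
\end{equation}
is convex in $z$, so $H_b\preceq I/b$. Together these give
\begin{equation}\label{hessian}
\tr H_b^2\le\frac1b\tr H_b .
\end{equation}

For $1\le b\le\eu$, let $r(b)=b(1-\ln b)$. Then
\begin{equation}\label{variance}
r(1)=1,\qquad r(\eu)=0,\qquad 1+r'(b)=\frac{r(b)}b .
\end{equation}
Let $z(b)$ solve
\[
z'(b)=-\E\,\nabla u_b\big(z(b)+\sqrt{r(b)}\,Z\big),\qquad z(1)=0 .
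\]
The right side is bounded, continuous in $b$ and Lipschitz in $z$, so
the solution exists on $[1,\eu]$. Put $\xi_b=z(b)+\sqrt{r(b)}\,Z$ and
$F(b)=\E\,u_b(\xi_b)$. The function $F$ is continuous on $[1,\eu]$.
Since $\nabla u_b$ and $H_b$ are uniformly bounded, $F$ may be
differentiated under the expectation on $(1,\eu)$. By (\ref{heat}) and
Gaussian integration by parts,
\begin{equation}\label{derivative}
F'(b)=\frac12\E\|\nabla u_b(\xi_b)\|^2
-\frac{1+r'(b)}2\,\E\tr H_b(\xi_b)-\|z'(b)\|^2 .
\end{equation}
Apply the Gaussian Poincar\'e inequality
$\mathrm{Var}\,f(Z)\le\E\|\nabla f(Z)\|^2$ to each coordinate of
$\nabla u_b(\xi_b)$, a vector whose mean is $-z'(b)$. With
(\ref{hessian}), this gives
\[
\E\|\nabla u_b(\xi_b)\|^2
\le\|z'(b)\|^2+r(b)\,\E\tr H_b^2(\xi_b)
\le\|z'(b)\|^2+\frac{r(b)}b\,\E\tr H_b(\xi_b).
\]
When this is substituted into (\ref{derivative}), the trace terms
cancel by (\ref{variance}), leaving $F'(b)\le-\frac12\|z'(b)\|^2$.
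Integrating and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{endpoints}
\E\,u_1(Z)=F(1)\ge F(\eu)+\frac{\|z(\eu)\|^2}{2(\eu-1)}
\ge u_{\eu}(z(\eu))+\frac{\|z(\eu)\|^2}{2\eu}.
\end{equation}
Finally, express the right side of (\ref{endpoints}) by (\ref{laplace})
with $b=\eu$, and apply the Gibbs inequality
$\ln\int\eu^{f(w)}dw\ge\E f(W)+h(W)$. The linear term disappears
because $\E W=0$, and $\frac m2\ln(2\pi\eu)=h(Z)$. This proves
(\ref{flow_ineq}).
\end{IEEEproof}

We now prove (\ref{entropy_nats}), first for $X$ and $V$ as in
Lemma~\ref{softmax}. This is the only case needed for the interference
channel. We may assume that $h(Y)$ is finite, where $Y=X+V$. Define
$\tilde X$ jointly with $Y$ by
\[
\Pr\{\tilde X=x_j\,|\,Y=y\}=\phi_j(y).
\]
By (\ref{moments}), $\tilde X$ has the same distribution as $X$, and
$\E[Y|\tilde X]=\tilde X$. Consequently,
\begin{equation}\label{same_power}
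\E\|Y-\tilde X\|^2=\E\|Y\|^2-\E\|X\|^2=\E\|V\|^2 .
\end{equation}
Let $W_j$ be distributed as $Y-x_j$ given $\tilde X=x_j$. It has mean
zero and a finite second moment. Its entropy is finite because
$h(Y|\tilde X)\ge h(Y)-\ln M$. The function
$\psi_j(w)=\ln\phi_j(x_j+w)$ is concave and Lipschitz, being an affine
function minus a log-sum-exp of affine functions.

The smoothed weights $\bar\phi_j(y)=\E\,\phi_j(y+Z)$ are positive and
sum to one for every $y$. Therefore,
\begin{align*}
-H(X|X+Z)&\stackrel{(a)}{\ge}\sum_j\mu_j\,\E\ln\bar\phi_j(x_j+Z)\\
&\stackrel{(b)}{\ge}\sum_j\mu_j\left(\E\,\psi_j(W_j)+h(W_j)-h(Z)
-\frac{\E\|W_j\|^2}{2\eu}\right)\\
&\stackrel{(c)}{=}-H(\tilde X|Y)+h(Y|\tilde X)-h(Z)
-\frac{\E\|V\|^2}{2\eu},
\end{align*}
where (a) is the nonnegativity of relative entropy, (b) is
Lemma~\ref{flow}, and (c) uses the definition of $\tilde X$ and
(\ref{same_power}). Adding $H(X)=H(\tilde X)$ to both sides gives
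\[
I(X;X+Z)\ge I(\tilde X;Y)+h(Y|\tilde X)-h(Z)-\frac{\E\|V\|^2}{2\eu}
=h(Y)-h(Z)-\frac{\E\|V\|^2}{2\eu}.
\]
Since $I(X;X+Z)=h(X+Z)-h(Z)$, this is (\ref{entropy_nats}).

For general $X$ and $V$, let $Z'$ be a further independent standard
Gaussian vector, and let $X^{(k)}$ be finitely valued functions of $X$
that converge to $X$ in mean square. Apply the case just proved to
$X^{(k)}$ and $V+\epsilon Z'$. For fixed $\epsilon>0$, the entropy
$h(U+\epsilon Z')$ is continuous under mean-square convergence of a
vector $U$ independent of $Z'$ \cite{PW}. Letting $k\to\infty$ thus
gives
\[
h(X+V)\le h(X+V+\epsilon Z')
\le h(X+Z)+\frac{\E\|V\|^2+m\epsilon^2}{2\eu}.
\]
Letting $\epsilon\to0$ completes the proof.

\subsection{Proof of Theorem~\ref{outer_theo}}\label{app_outer}

For a finitely valued random vector $X$ in $\mathbb{C}^n$ and an
independent $Z\sim\mathcal{CN}(0,I)$, define
\[
\Phi_X(s)=2^{\frac1nI(X;\sqrt sX+Z)}
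=\frac{1}{\pi\eu}\,2^{\frac1nh(\sqrt sX+Z)},\qquad s\ge0 .
\]
Then $1\le\Phi_X(s)\le1+s\,\E\|X\|^2/n$, and
$\Phi_{cX}(s)=\Phi_X(|c|^2s)$ for complex $c$.

\begin{lemma}\label{tangent}
The function $\Phi_X$ is concave on $[0,\infty)$. If $\E\|X\|^2\le n$
and $s_0\ge0$, then there exist $p\in[0,1]$ and $t\in[0,\log(1+s_0)]$
such that $\Phi_X(s)\le2^t(1+ps)$ for all $s\ge0$, with equality at
$s=s_0$.
\end{lemma}

\begin{IEEEproof}
Costa's theorem \cite{Costa}, applied in $\mathbb{R}^{2n}$, states that
$G(\nu)=\frac1{\pi\eu}2^{\frac1nh(X+\sqrt\nu Z)}$ is concave in
$\nu>0$. Hence its perspective $sG(1/s)=\Phi_X(s)$ is concave in $s>0$.
The bounds above show that $\Phi_X$ is continuous at zero.

If $s_0=0$, take $t=0$ and $p=1$. Otherwise, let $A+Bs$ be a supporting
line of $\Phi_X$ at $s_0$. Then $A\ge\Phi_X(0)=1$, and $B\ge0$ because
$\Phi_X\ge1$ on $[0,\infty)$. Since $A+Bs_0=\Phi_X(s_0)\le1+s_0$, we
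also have $A\le1+s_0$ and $B\le1$. Take $t=\log A$ and $p=B/A$.
\end{IEEEproof}

Consider a sequence of codes achieving $(R_1,\ldots,R_K)$. At block
length $n$, the codewords $X_i^n$ are independent and finitely valued,
with $\E\|X_i^n\|^2\le n$. Subtracting their means preserves these
properties and all mutual informations, so assume that they have mean
zero. Write $\Phi_i=\Phi_{X_i^n}$, and take $(p_i,t_i)$ from
Lemma~\ref{tangent} with $s_0=\INR_i$. Define
\[
\Gamma_i=\tfrac1nI(X_i^n,X_{i+1}^n;Y_i^n)
=\tfrac1nh(Y_i^n)-\log(\pi\eu).
\]
By Fano's inequality and the equality case of Lemma~\ref{tangent},
there is $\epsilon_n\to0$ such that
\begin{equation}\label{fano}
R_i-\epsilon_n\le\tfrac1nI(X_i^n;Y_i^n)
=\Gamma_i-\log\Phi_{i+1}(\INR_{i+1})
=\Gamma_i-t_{i+1}-\log N_i .
\end{equation}
We bound $\Gamma_i$ in four ways.

First, the power constraints give
\begin{equation}\label{bound_g}
\Gamma_i\le\log(1+\SNR_i+\INR_{i+1}).
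\end{equation}

Second, put $\nu=1+\INR_{i+1}$. Apply Theorem~\ref{entropy_theo} with
$m=2n$, $\sigma^2=\nu/2$, $X=h_{i,i}X_i^n$ and
$V=h_{i+1,i}X_{i+1}^n+Z_i^n$. Since $\E\|V\|^2/\sigma^2\le2n$,
\begin{align}
\Gamma_i&\le\tfrac1nh(h_{i,i}X_i^n+\sqrt\nu Z)-\log(\pi\eu)+\Delta
\nonumber\\
&=\log\big(\nu\,\Phi_i(\SNR_i/\nu)\big)+\Delta\nonumber\\
&\le t_i+\log(1+\INR_{i+1}+\SNR_ip_i)+\Delta. \label{bound_e}
\end{align}

Third, exchanging the roles of the two transmitters in this argument
gives
\begin{equation}\label{bound_d}
\Gamma_i\le t_{i+1}+\log(1+\SNR_i+\INR_{i+1}p_{i+1})+\Delta .
\end{equation}

Fourth, let $U=h_{i,i}X_i^n+h_{i+1,i}X_{i+1}^n$, $x=\SNR_ip_i$ and
$y=\INR_{i+1}p_{i+1}$. Fix $0<s\le1$ and put $\tilde Y=\sqrt sU+Z$. By
the independence of the codewords,
\[
I(U;\tilde Y)\le I(X_i^n;\tilde Y|X_{i+1}^n)+I(X_{i+1}^n;\tilde Y|X_i^n),
\]
so $\Phi_U(s)\le\Phi_i(s\,\SNR_i)\,\Phi_{i+1}(s\,\INR_{i+1})$. The
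concavity of $\Phi_U$ gives $s\,\Phi_U(1)\le\Phi_U(s)$. Hence
\[
2^{\Gamma_i}=\Phi_U(1)\le2^{t_i+t_{i+1}}\,\frac{(1+sx)(1+sy)}s .
\]
Take $s=1$ if $xy\le1$, and $s=(xy)^{-1/2}$ otherwise. The fraction
equals $1+x+y+xy$ in the former case and $(\sqrt x+\sqrt y)^2$ in the
latter. In both cases,
\begin{equation}\label{bound_a}
\Gamma_i\le t_i+t_{i+1}+\log\left(1+(\sqrt x+\sqrt y)^2\right).
\end{equation}

Substituting (\ref{bound_a}), (\ref{bound_d}), (\ref{bound_e}) and
(\ref{bound_g}) into (\ref{fano}) yields
(\ref{outer_a})--(\ref{outer_g}), respectively, with $R_i-\epsilon_n$
in place of $R_i$. The parameters $(p_i,t_i)$ lie in a compact set that
does not depend on $n$, and the bounds are continuous in them. Passing
to a convergent subsequence proves the theorem for achievable tuples,
and the same argument extends it to their closure.

\subsection{Proof of Theorem~\ref{etw_theo}}\label{app_etw}

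Keep the notation $\Phi_i$ and $\Gamma_i$ of Appendix~\ref{app_outer}.
Following \cite{ETW,TT}, use the genie signal
$G_i^n=\sqrt{\INR_i}\,X_i^n+\tilde Z_i^n$, where $\tilde Z_i^n$ is an
independent copy of the noise. Let
\[
T_i=\tfrac1nI(X_i^n;G_i^n)=\log\Phi_i(\INR_i),\qquad
p_i=\min\{1,1/\INR_i\}.
\]
The linear estimate $\sqrt{\INR_i}\,G_i^n/(1+\INR_i)$ of $X_i^n$ has
mean-square error at most $n/(1+\INR_i)\le np_i$. Adding $G_i^n$ to the
output and applying the Gaussian maximum entropy bound therefore gives
\begin{align*}
\tfrac1nI(X_i^n;Y_i^n|X_{i+1}^n)&\le T_i+\log(1+\SNR_ip_i),\\
\Gamma_i&\le T_i+\log(1+\SNR_ip_i+\INR_{i+1}).
\end{align*}
Without the genie, the same two quantities are at most $\log(1+\SNR_i)$
and $\log(1+\SNR_i+\INR_{i+1})$, respectively. By Fano's inequality,
$R_i-\epsilon_n$ is bounded both by $\frac1nI(X_i^n;Y_i^n|X_{i+1}^n)$
and by $\Gamma_i-T_{i+1}$. Since $N_i\le2$ for the present choice of
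the $p_i$, these four bounds imply
\[
R_i-\epsilon_n-1\le
\min\{a_i+T_i,\;d_i,\;e_i+T_i-T_{i+1},\;g_i-T_{i+1}\}.
\]
As $0\le T_i\le\log(1+\INR_i)$, we may let $n\to\infty$ along a
subsequence on which all the $T_i$ converge. The result then follows
from Theorem~\ref{inner_theo}.

\end{document}
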